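\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\exc}{\operatorname{exc}}

\title{Critical Schr\"odinger systems with mixed competition and cooperation terms in higher dimensions: nonexistence, existence and a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain, $N\ge5$ and $2p=2^*$. We study nonnegative solutions of
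\[
-\Delta u_i+\lambda_iu_i=u_i^{p-1}\sum_{j=1}^d\beta_{ij}u_j^p\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,
\]
with $\beta_{ii}>0$ and $-\lambda_1(\Omega)<\lambda_i<0$, when the components form $m$ groups that cooperate internally and compete with each other. Tavares, You and Zou asked whether a least energy solution with no zero component always exists. We show that the answer is negative for every $\Omega$, every $N\ge5$ and every partition with $1<m<d$: for an open set of coefficients there is no such solution, of any energy. The proof rests on a uniform bound for all nonnegative solutions of weakly coupled critical systems, with couplings of arbitrary sign and no energy assumption. We also prove existence under strong competition with no bound on the ratios of the coefficients, and under an explicit algebraic condition.
\end{abstract}

\maketitle

\section{\bf Introduction}

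We are concerned with the system of $d\ge2$ equations
\begin{equation}\label{S}
\begin{cases}
-\Delta u_i+\lambda_iu_i=u_i^{p-1}\sum_{j=1}^d\beta_{ij}u_j^p&\text{in }\Omega,\\
u_i\ge0\ \text{ in }\Omega,\quad u_i\in H^1_0(\Omega),&i=1,\dots,d,
\end{cases}
\end{equation}
which describes standing waves of coupled Gross--Pitaevskii equations. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. Solutions belong to $C^2(\overline\Omega)$ and are critical points of
\[
J(\bu)=\frac12\sum_i\|u_i\|_i^2-\frac1{2p}\sum_{i,j}\beta_{ij}\int_\Omega|u_i|^p|u_j|^p,\qquad \|u\|_i^2=\int_\Omega|\nabla u|^2+\lambda_iu^2 .
\]

\begin{defn}
A solution of \eqref{S} is \emph{fully nontrivial} if $u_i\not\equiv0$ for all $i$. It is a \emph{least energy solution} if it is fully nontrivial and minimizes $J$ among fully nontrivial solutions.
\end{defn}

These are usually called least energy \emph{positive} solutions. For $p<2$, however, strongly competing components vanish on open sets, as shown by Tavares, Verzini and Yu \cite{TVY}. The existence results quoted below are therefore to be read in the sense of the definition. Our nonexistence result covers both readings.

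Our standing assumptions are
\begin{gather}
N\ge5,\quad 2p=2^*=\tfrac{2N}{N-2},\quad \Omega\subset\R^N\text{ is a smooth bounded domain},\quad -\lambda_1(\Omega)<\lambda_i<0,\tag{H1}\label{H1}\\
\beta_{ii}>0,\qquad\beta_{ij}=\beta_{ji}.\tag{H2}\label{H2}
\end{gather}
In particular $1<p<2$. Following \cite{So,ST}, we split $\{1,\dots,d\}$ into groups $I_1,\dots,I_m$. We write $\cK_1$ for the set of pairs $i\ne j$ in the same group, and $\cK_2$ for the set of pairs in different groups. The sign condition of interest is
\begin{equation}\label{H3}
\beta_{ij}>0\ \text{ on }\cK_1,\qquad\beta_{ij}<0\ \text{ on }\cK_2.\tag{H3}
\end{equation}

Let us recall what is known. A single equation is the problem of Br\'ezis and Nirenberg \cite{BN}. For two equations, Chen and Zou \cite{CZ} found a least energy solution for every $\beta_{12}\ne0$. The same holds for any $d$ under pure cooperation ($m=1$, Yin and Zou \cite{YZ}) and under pure competition ($m=d$, Clapp and Szulkin \cite{CS}).

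For $1<m<d$, Tavares, You and Zou \cite[Theorem 1.3]{TYZ} obtained existence in two regimes: when the coefficients on $\cK_2$ are small, and when they are large \emph{with bounded ratios}. For $d=3$ they also treated $\beta_{12}$ above a non-explicit threshold \cite[Theorem 1.6]{TYZ}. Clapp and Pistoia \cite{CP} gave another sufficient condition, in settings with compactness. It was left open in \cite{TYZ} whether \eqref{H3} alone is enough, even for $d=3$ with $\beta_{12}>0$ and $\beta_{13},\beta_{23}<0$.

\subsection{Main results}

Our first theorem answers this question. If $m<d$, we may label the components so that $1,2\in I_1$.

\begin{thm}\label{T1}
Assume \eqref{H1}, \eqref{H2}, $1<m<d$ and $1,2\in I_1$. Fix all the $\beta_{ii}$, and fix $\lambda_i$ for $i\ne2$. For every small $\varepsilon>0$, system \eqref{S} has no fully nontrivial solution whenever
\begin{gather*}
0<\lambda_2+\lambda_1(\Omega)\le\varepsilon^3,\qquad \varepsilon^2\le\beta_{ij}\le2\varepsilon^2\ \text{ on }\cK_1,\\
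-2\varepsilon\le\beta_{1j}\le-\varepsilon\ \text{ for }j\notin I_1,\qquad -\varepsilon^3\le\beta_{ij}<0\ \text{ for the other pairs in }\cK_2 .
\end{gather*}
\end{thm}

Together with \cite{CS,YZ}, this determines when existence holds in the whole range.

\begin{cor}
Fix $N\ge5$, $\Omega$ and the groups. System \eqref{S} has a least energy solution for all coefficients satisfying \eqref{H1}--\eqref{H3} if and only if $m=1$ or $m=d$.
\end{cor}

Theorem \ref{T1} must exclude solutions with arbitrarily many bubbles. The next result does this.

\begin{thm}\label{T2}
Assume \eqref{H1} and \eqref{H2}, and let $\lambda_*>0$. There are $\varepsilon_0,C>0$, depending only on $\Omega,d,\lambda_*$ and the $\beta_{ii}$, with the following property. If $\lambda_i\le-\lambda_*$ for all $i$ and $|\beta_{ij}|\le\varepsilon_0$ for all $i\neq j$, then every solution of \eqref{S} satisfies $\|\bu\|_{C^{1,1/2}(\overline\Omega)}\le C$.
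\end{thm}

\begin{remark}
The condition $\lambda_i\le-\lambda_*$ cannot be dropped, since solutions may blow up as $\lambda_i\to0^-$; see \cite{GZ} for competitive systems. The use of a smallest bad scale and of the sign in the Pohozaev identity comes from the compactness theory for Yamabe type equations \cite{Sc,LZ,Dr}. That theory was extended in \cite{DH,DHV} to systems with nonlinearity $|\bu|^{2^*-2}u_i$ on closed manifolds. It does not apply directly to \eqref{S}. There is no Harnack inequality for a single component, moving planes are not available, and for arbitrarily weak competition there are entire solutions that are not single bubbles \cite{CMP}. We therefore do not analyze the inside of a cluster of bubbles. Instead we build surfaces that avoid the clusters, and apply the Pohozaev identity on them.
\end{remark}

On the existence side we prove the following.

\begin{thm}\label{T3}
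Assume \eqref{H1}--\eqref{H3}. Then \eqref{S} has a least energy solution in each of these cases:
\begin{enumerate}
\item $\beta_{ij}\le-b$ on $\cK_2$, where $b>0$ depends only on $\Omega$, the $\lambda_i$, the $\beta_{ii}$ and an upper bound for the $\beta_{ij}$ on $\cK_1$. If $d=3$ and $I_1=\{1,2\}$, then $b$ does not depend on $\beta_{12}$.
\item For every $(i,j)\in\cK_1$ there is $t>0$ such that $\beta_{ik}\ge t\beta_{jk}$ for all $k\ne i$.
\end{enumerate}
\end{thm}

For cooperative groups, case (1) removes the bound on the ratios in \cite[Theorem 1.3(4)]{TYZ}. For $d=3$ and $I_1=\{1,2\}$, case (2) reads
\begin{equation}\label{expl}
\beta_{12}\ge\max\Big\{\beta_{22}\frac{\beta_{13}}{\beta_{23}},\ \beta_{11}\frac{\beta_{23}}{\beta_{13}}\Big\},
\end{equation}
which contains \cite[Theorem 1.6]{TYZ} with an explicit threshold.

\begin{remark}
Let $d=3$, and take all coefficients except $\beta_{12}$ as in Theorem \ref{T1}. A least energy solution exists for $\beta_{12}\le0$ by \cite{CS}, and also under \eqref{expl}, but not for $\beta_{12}\in[\varepsilon^2,2\varepsilon^2]$. So the existence range is not an interval. We do not determine the exact thresholds, which were also asked for in \cite{TYZ}.
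\end{remark}

\subsection{Structure of the paper}
Section \ref{s2} contains the interior blow-up analysis. Section \ref{s3} treats the boundary and proves Theorem \ref{T2}. Theorems \ref{T1} and \ref{T3} are proved in Sections \ref{s4} and \ref{s5}.

\subsection{Further notation}
\begin{itemize}
\item $\alpha=\frac{N-2}2$ and $q=2p-1$, so that $q-1=2/\alpha$.
\item $\delta(x)$ is the distance to the boundary, $kB$ is the concentric dilate of a ball $B$, and $\Gamma$ is the fundamental solution of $-\Delta$.
\item A \emph{bubble} is a positive $C^2$ solution of $-\Delta V=\beta_{ii}V^q$ in $\R^N$. By \cite{CGS}, bubbles have the form $C\big(s/(s^2+|x-\xi|^2)\big)^\alpha$. We write $\mathcal B$ for the set of vectors whose $i$-th entry is such a bubble or zero.
\item We pass to subsequences without comment.
\end{itemize}

\section{\bf Local solutions and interior estimates}\label{s2}

In this section the $\beta_{ii}$ are fixed and $d=1$ is allowed. Constants $c,C,K$ depend only on $N$, $d$ and the $\beta_{ii}$.

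\subsection{Preliminary results}

A \emph{local solution} in a domain $D$ is a nonnegative, nonzero $\bu\in C^2(D)$ that solves the equations in \eqref{S}, with $\lambda_i\le0$ and with $\varepsilon:=\max_{i\ne j}|\beta_{ij}|$ small. Put $\Lambda=\max_i|\lambda_i|$. The rescaling $r^\alpha\bu(x+r\,\cdot)$ preserves this class. With $W=\sum_ju_j$ we have
\begin{equation}\label{eq}
\big|-\Delta u_i-\beta_{ii}u_i^q-|\lambda_i|u_i\big|\le\varepsilon u_i^{p-1}W^p ,
\end{equation}
and hence $-\Delta W\ge cW^q$. For a suitable constant $C_0$ set
\[
v_i=u_i+C_0\varepsilon W,\qquad w=\sum_iv_i,\qquad\mu_i=-\Delta v_i,\qquad\mu=\sum_i\mu_i .
\]
Then $\mu_i\ge\beta_{ii}u_i^q+|\lambda_i|u_i$ and $cw^q\le\mu\le Cw^q+\Lambda w$. We regard $\mu_i$ and $\mu$ as measures. For $B=B_r(x)$ define
\[
A_i(B)=\fint_{\partial B}v_i,\quad A=\sum_iA_i,\quad M=r^{N-2}A,\quad\theta=\frac{\mu(B)}{M},\quad\tau=r^2A^{q-1},\quad\kappa=\tau+r^2\Lambda .
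\]
An index $i$ is \emph{dominant} for $B$ if $\mu_i(B)\ge\mu(B)/d$.

Since $v_i$ is nonnegative and superharmonic, we have, when $20B\subset D$,
\begin{gather}
-r\,\partial_rA_i(B_r(x))=c_Nr^{2-N}\mu_i(B_r(x)),\label{ode}\\
cA_i(B)\le\inf_{10B}v_i\le\fint_{10B}v_i\le CA_i(B),\qquad\mu_i(10B)\le Cr^{N-2}A_i(B).\label{har}
\end{gather}
The same holds, with other constants, for other pairs of concentric balls. In particular $\fint_Bw^q\le CA/r^2$ and $\tau\le C$. Moreover $\fint_Bw^{s}\le C_sA^{s}$ for $s<p$, by the weak Harnack inequality. Interpolation gives
\begin{equation}\label{Lp}
\fint_Bw^p\le C_\epsilon A^p\tau^{-\epsilon}\qquad\text{for every small }\epsilon>0,\text{ if }2B\subset D.
\end{equation}

Let $\bu^n$ be local solutions with $\varepsilon_n\to0$ and $\Lambda_n$ bounded, and let $a_n$ be the value of $A$ on a fixed ball. Then $\bu^n/a_n$ converges in $L^1_{\rm loc}$ to some $\bh$, which we call a \emph{limit}. Spherical means converge, and $\mu_i^n/a_n\rightharpoonup\nu_i:=-\Delta h_i$. By Fatou's lemma,
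\[
\nu_i\ge f_i(h_i):=\bar\tau\beta_{ii}h_i^q+\ell_ih_i,\qquad\text{where }\bar\tau=\lim a_n^{q-1},\quad\ell_i=\lim|\lambda_i^n| .
\]
We use $A$ and $M$ for $\bh$ as well.

The \emph{excess} of a ball is
\[
\exc(B)=\inf_{\mathbf V\in\mathcal B}\int_B|\bu-\mathbf V|\Big/\int_Bw .
\]
We say that $\bu$ is \emph{$\eta$-standard} in $D$ if $\varepsilon\le\eta$ and $\exc(B)\le\eta$ for all balls $B\Subset D$. A ball $B$ is \emph{flat} if $\kappa(B)\le\kappa_0$ and $\kappa_0^{-1}B\subset D$.

Up to Proposition \ref{struct}, all solutions are assumed to be $\eta$-standard. This assumption is removed in Theorem \ref{interior}. The number $\vartheta_0>0$ is a small constant. In each statement, $\vartheta\le\vartheta_0$ and $\omega>0$ are given first, then $\kappa_0$ is taken small enough, and then $\eta$. The constants $c,C,K$ do not depend on $\vartheta,\omega,\kappa_0,\eta$.

\begin{lemma}\label{model}
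Let $B=B_r(x)$ be flat.
\begin{enumerate}
\item[(a)] There are $d$ balls of radius $\omega r$ whose complement in $4B$ has $\mu$-measure at most $\omega M(B)$.
\item[(b)] If $\mu_i(B)\ge\omega M(B)$, then $r^{N-2}A_i(B)\le C\mu_i(2B)$.
\item[(c)] If $\theta(B)\ge\vartheta_0$, there is a ball $B'\subset(1+\omega)B$ of radius at most $\omega r$ with $\theta(B')\ge\vartheta_0$ and $\mu(B')\ge\mu(B)/(2d)$.
\end{enumerate}
Moreover, there is $L=L(\kappa_0)$ such that, whenever $B_{20r}(x)\subset D$, some $t\in[r/L,r]$ satisfies $\tau(B_t(x))\le\kappa_0/2$.
\end{lemma}

\begin{proof}
Argue by contradiction with $B=B_1(0)$ and $\kappa_0,\eta\to0$, and normalize by $A(B)$. On $10B$, each $h_i$ is a limit of normalized bubbles or zero, and $\bar\tau=0$. So $h_i$ is a constant or a pole $m_i|y-x_i|^{2-N}$. This gives (a). It gives (b) because a pole in $\overline B$ has mean $m_i$ on $\partial B$. For (c), take a small ball around the heaviest atom of $\sum\nu_i$ in $\overline B$. As its radius shrinks, $\theta$ tends to a dimensional constant, which we may assume exceeds $\vartheta_0$.

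For the last claim, let $\eta\to0$ and $L\to\infty$ with $r=1$, without normalizing. The limit agrees on $10B$ with an element of $\mathcal B$, and for such a vector $\tau(B_t)\to0$ as $t\to0$.
\end{proof}

\subsection{Necks and cuts}

The next lemma says that $A$ cannot grow slowly over many scales. We set $A(B_0(y))=w(y)$.

\begin{lemma}\label{slow}
If $B_r(y)$ is flat, $0\le s\le r$, and $\theta(B_t(y))\le\vartheta$ for $s<t\le r$, then $A(B_s(y))\le2dA(B_r(y))$.
\end{lemma}

\begin{proof}
For very small $r$ the claim holds by continuity. So, by induction, assume it for radii at most $r/L$, where $L$ is a large constant. Write $B_t=B_t(y)$. By \eqref{ode}, $A(B_t)\le(r/t)^{C\vartheta}A(B_r)$ for $s<t\le r$. For small $\vartheta_0$ this gives $\kappa(B_t)\le\kappa_0t/r$, and $A(B_t)\le1.1A(B_r)$ when $t\ge r/L$. We may thus assume $s<r/L$.

Fix $t\in(s,r/L]$. For $z\in B_t$, let $s(z)$ be the largest $t'\le t$ with $\theta(B_{t'}(z))\ge\vartheta$, or $0$ if there is none. Put $B'=B_{s(z)}(z)$. The ball $B_t(z)$ is flat, so the induction hypothesis gives $A(B')\le CA(B_t)$. In particular $w\le CA(B_t)$ on the set $\{s(z)=0\}$, whose $\mu$-measure is therefore at most $C\kappa(B_t)M(B_t)$.

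If $s(z)>0$, then $B'$ is flat and $\theta(B')\ge\vartheta$. Also $\theta(2B')\le C\vartheta$; when $2s(z)>t$ this follows from $\theta(B_{3t})\le\vartheta$. By Lemma \ref{model}(b) with $\omega=\vartheta^2$, each $i$ satisfies $\mu_i(B')\le\vartheta\mu(B')$ or $A_i(B')\le C\vartheta A(B')$. Since $A_i(B')\ge cA_i(B_t)$, we obtain
\[
\sum_i\mu_i(B')A_i(B_t)\le C\vartheta\,\mu(B')A(B_t).
\]
Summing over a Besicovitch subcover,
\[
\sum_i\mu_i(B_t)A_i(B_t)\le C\vartheta\,\mu(B_{2t})A(B_t)+C\kappa(B_t)M(B_t)A(B_t).
\]
Multiply by $t^{1-N}$, integrate over $(s,r/L)$, and use \eqref{ode} and the monotonicity of $A$. This gives
\[
\tfrac1dA(B_s)^2\le\sum_iA_i(B_s)^2\le A(B_{r/L})^2+C(\vartheta+\kappa_0)A(B_s)^2 .
\]
Hence $A(B_s)\le1.1\sqrt{2d}\,A(B_r)\le2dA(B_r)$.
\end{proof}

A \emph{$\vartheta$-neck} is a flat ball $B$ with $\theta(B)=\vartheta\ge\theta(2B)$. By \eqref{har} and Lemma \ref{model}(b), a dominant index $i$ of a $\vartheta$-neck satisfies
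\begin{equation}\label{share}
c\vartheta A(B)\le A_i(B)\le C\vartheta A(B).
\end{equation}

Put $\sigma=1/(20(d+1))$.

\begin{lemma}\label{collar}
Every flat ball $B=B_r(x)$ has a \emph{collar}: a closed concentric annulus $T\subset2B\setminus(1+\sigma)B$ of width $\sigma r$ with the following property. The set $T\cap\{w\ge KA(B)\}$ is covered by finitely many $\vartheta$-necks $B_j$, centered in $T$, with bounded overlap and radii $r_j\le\omega r$, such that
\[
cA(B)\le A(B_j)\le CA(B),\qquad\sum_jM(B_j)\le\omega M(B).
\]
\end{lemma}

\begin{proof}
Let $\omega'$ be small in terms of $\vartheta$ and $\omega$. By Lemma \ref{model}(a), we can choose $T$ so that its $3\sigma r$-neighborhood has $\mu$-measure at most $\omega'M(B)$. For $y\in T$ and $t\le2\sigma r$, \eqref{har} gives $\theta(B_t(y))\le C\omega'(r/t)^{N-2}$. So the largest $t\le2\sigma r$ with $\theta(B_t(y))\ge\vartheta$, which we call $s(y)$ and set to $0$ if there is none, is at most $\omega r$.

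Apply Lemma \ref{slow} to $B_{\sigma r}(y)$, with $C\kappa_0$ in place of $\kappa_0$. It gives $A(B_{s(y)}(y))\le CA(B)$. For $K>C$, every $y\in T$ with $w(y)\ge KA(B)$ thus has $s(y)>0$. For small $\omega$ the ball $B_{s(y)}(y)$ is flat, so it is a $\vartheta$-neck. Take a finite Besicovitch subcover and use $M(B_j)=\mu(B_j)/\vartheta$.
\end{proof}

Let $e_r=|\nabla\bu|^2+r^{-2}w^2+w^{2p}$.

\begin{lemma}\label{cut}
For every flat ball $B=B_r(x)$ there is a finite union of balls $E$, with $B\subset E\subset3B$, such that
\[
\int_{\partial E}e_r\le C_1A(B)M(B)/r .
\]
\end{lemma}

\begin{proof}
Take the collar $T$ and the $\vartheta_0$-necks $B_j$ of Lemma \ref{collar}. For very small $r$ there are no necks. So, by induction on the radius, each $B_j$ has a set $E_j$ as in the statement. For $\partial B_t(x)\subset T$ put
\begin{equation}\label{Et}
E^t=B_t(x)\cup\bigcup\{E_j:\ B_j\cap\partial B_t(x)\ne\emptyset\}.
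\end{equation}
Its boundary lies in the union of $\partial B_t(x)\cap\{w<KA(B)\}$ and of the $\partial E_j$ that occur.

The Caccioppoli inequality for the superharmonic functions $\min\{v_i,KA(B)\}$ gives
\[
\int_{T\cap\{w<KA(B)\}}e_r\le CA(B)M(B).
\]
Each $E_j$ occurs for a set of $t$ of length at most $2r_j$, and $e_r\le e_{r_j}$. So the mean over $t$ of $\int_{\partial E^t}e_r$ is at most
\[
\frac Cr\Big(A(B)M(B)+C_1\sum_jA(B_j)M(B_j)\Big)\le C(1+C_1\omega)\frac{A(B)M(B)}r .
\]
Take $C_1=2C$ and $\omega$ small.
\end{proof}

\subsection{Regular spheres}

Let $F(\bu)=\frac1{2p}\sum\beta_{ij}u_i^pu_j^p$ and $X(y)=ay+X_0$, with $a\in\{0,1\}$ and $X_0\in\R^N$. The Pohozaev field
\begin{equation}\label{poh}
\sum_i\Big[(X\cdot\nabla u_i+\alpha au_i)\nabla u_i-\tfrac12|\nabla u_i|^2X\Big]+\Big(F(\bu)+\tfrac12\sum_i|\lambda_i|u_i^2\Big)X
\end{equation}
has divergence $a\sum_i|\lambda_i|u_i^2$. We denote by $P_X(\bu)$ its outward flux through a given surface. We use the same notation for the limit system $-\Delta h_i=f_i(h_i)$.

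Let $\bh$ be a limit and $B=B_r(x)$ a limit of flat balls. A sphere $S=\partial B_t(x)$ with $r<t<2r$ is \emph{regular} if the following hold:
\begin{itemize}
\item near $S$, $\bh$ is a classical solution of the limit system and $h_i\le KA(B)$;
\item $P_X(\bh)=0$ on $S$ for constant $X$;
\item $P_X(\bh)\ge\sum_i\ell_i\int_{B_t(x)}h_i^2$ on $S$ for $X=y-x$.
\end{itemize}

Given such a sphere, write $B_t=B_t(x)$ and $M=M(B)$. Monotone iteration from $0$ gives the minimal solution $H_i$ of $-\Delta H_i=f_i(H_i)$ in $B_t$ with $H_i=h_i$ on $S$. Since $h_i$ is a supersolution and $\kappa_0$ is small, $H_i\le h_i$ and $H_i\le2KA(B)$. The function $h_i-H_i$ is superharmonic, with total Riesz mass
\[
n_i=\nu_i(B_t)-\int_{B_t}f_i(H_i)\ge0 .
\]
Thus $\nu_i(B_t)-C\kappa_0M\le n_i\le CM$, and $n_i=0$ implies $h_i=H_i$ in $B_t$.

\begin{lemma}\label{refl}
Let $R\ge100r$ with $\overline{B_R(x)}\subset D$, and let $B'\subset B_\varrho(x)\setminus8B$ be a Borel set, where $\varrho\le R/2$. Then
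\[
\sum_in_i\Big(\inf_{\partial B_R(x)}h_i+\big(\nu_i(B')-C\kappa_0M\big)^+\varrho^{2-N}-CMR^{2-N}\Big)\le0 .
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $X=y$. Let $\widehat H_i(y)=(t/|y|)^{N-2}H_i(t^2y/|y|^2)$ be the Kelvin transform, and let $\partial_r$ be the radial derivative.

On $S$, the flux of a function $\bh$ is $\frac t2\sum_i\int_S(\partial_rh_i+\alpha h_i/t)^2$ plus terms that depend only on its trace. The quantity $\partial_rH_i+\alpha H_i/t$ changes sign under the Kelvin transform. Hence
\begin{equation}\label{fact}
P_X(\bh)-P_X(\mathbf H)=-\frac t2\sum_i\int_S\partial_r(H_i-h_i)\,\partial_r(h_i-\widehat H_i).
\end{equation}
The left side is nonnegative, because $P_X(\mathbf H)=\sum\ell_i\int_{B_t}H_i^2$ and $H_i\le h_i$. The factor $\partial_r(H_i-h_i)$ is nonnegative and has integral $n_i$. It remains to bound from below the normal derivative of $\psi=h_i-\widehat H_i$.

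Outside $B_t$ we have $\widehat H_i\le CM|y|^{2-N}$ and
\[
-\Delta\widehat H_i=\bar\tau\beta_{ii}\widehat H_i^q+\ell_i(t/|y|)^4\widehat H_i .
\]
The right side has integral at most $C\kappa_0M$. Since $t/|y|\le1$, it also follows that
\[
\zeta:=-\Delta\psi+Q\psi^-\ge0,\qquad Q=C\kappa_0t^2|y|^{-4},\qquad\zeta(B')\ge\nu_i(B')-C\kappa_0M .
\]
Now $\psi=0$ on $S$, and $\psi\ge\inf_{\partial B_R}h_i-CMR^{2-N}$ on $\partial B_R$. The Green potential of $Q$ in $B_R\setminus B_t$ is at most $C\kappa_0$, and its normal derivative on $S$ is at most $C\kappa_0/t$. The maximum principle therefore gives $\psi^-\le CMR^{2-N}$.

The Poisson kernel of $B_R\setminus B_t$ between $S$ and a point $y\in B_{R/2}\setminus B_{4t}$ is at least $c|y|^{2-N}/t$. So Green's formula yields
\[
t\,\partial_r\psi\ge c\inf_{\partial B_R}h_i+c\,\zeta(B')\varrho^{2-N}-CMR^{2-N}\qquad\text{on }S .
\]
Insert this in \eqref{fact}.
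\end{proof}

\begin{prop}\label{spheres}
Let $\varepsilon_n\to0$, and let $B=B_1(0)$ be flat for every $\bu^n$. Then every limit has a regular sphere $\partial B_t(0)$ with $1<t<2$.
\end{prop}

\begin{proof}
Set $\chi_1=1/d$, $\vartheta_k=\min\{\vartheta_0,c\chi_k\}$ and $\chi_{k+1}=c\vartheta_k$, with $c$ small. Let $(P_k)$ be the proposition under the extra assumption that $A_i(B)\ge\chi_kA(B)$ for at least $k$ indices. Then $(P_1)$ is the full statement and $(P_{d+1})$ is vacuous. We deduce $(P_k)$ from $(P_{k+1})$.

Normalize by $a_n=A(B)$, and take the collar $T$ and the $\vartheta_k$-necks $B_j$ of Lemma \ref{collar}. The $k$ given indices satisfy $A_i(B_j)\ge c\chi_kA(B_j)$. By \eqref{share}, a dominant index of $B_j$ is not among them, and it satisfies $A_i(B_j)\ge\chi_{k+1}A(B_j)$. So $(P_{k+1})$ applies after rescaling around any sequence of necks.

\emph{Step 1. Necks that do not shrink.} Suppose that two sequences of necks converge to balls $B',B''$ of positive radius, with centers at least $20\omega$ apart and with a common dominant index $i$. Say $M':=M(B')\le M(B'')$. By $(P_{k+1})$, $B'$ has a regular sphere. For it we have $n_i\ge c\vartheta_kM'$, while $\nu_i(\overline{B''})\ge\vartheta_kM'/d$. Lemma \ref{refl}, with the set $\overline{B''}$, $\varrho=5$ and $R=1/(2\kappa_0)$, gives $c\vartheta_k^2\le C\kappa_0^{N-2}$. This is false for small $\kappa_0$.

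So a maximal family of non-shrinking sequences with centers $20\omega$ apart has at most $d$ members. For small $\omega$ there is then an open concentric annulus $T_0\subset T$ such that the radii of the necks meeting $T_0$ tend to $0$ uniformly. From now on we consider only these necks.

\emph{Step 2. We have $\sum_j\mu(B_j)=o(a_n)$.} Otherwise $\sum_j\mu_i(B_j)\ge c'a_n$ for some $i$ and some $c'>0$. Since $\sum_j\mu(B_j)\le Ca_n$, some neck satisfies $\mu_i(B_j)\ge c''\mu(B_j)$. By \eqref{har}, also $v_i\ge c''a_n$ on $4B$.

Rescale around these necks. We get a limit $\bh'$ on $\R^N$ with $\bar\tau=0$, $\ell_1=\dots=\ell_d=0$, $\inf_{\R^N}h_i'>0$ and $\nu_i'(\overline{B_1})>0$. By $(P_{k+1})$ it has a regular sphere, and $n_i>0$. This contradicts Lemma \ref{refl} as $R\to\infty$.

\emph{Step 3. Passing to the limit.} Off the necks we have $w\le Ka_n$ in $T_0$. By Step 2, $\bh$ is a bounded, hence classical, solution of the limit system in $T_0$.

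Let $\psi_i^n$ be the Newton potential of $\mu_i^n/a_n$ restricted to the necks. Then $v_i^n/a_n-\psi_i^n$ has bounded Laplacian, so it converges to $h_i$ in $C^1_{\rm loc}(T_0)$. Off the necks, $\psi_i^n$ is locally bounded by a constant $K'$. Moreover $\int_{\{\psi_i^n\le K'\}}|\nabla\psi_i^n|^2$ is at most $K'$ times the mass, which tends to $0$. So, off the necks, the field \eqref{poh} divided by $a_n^2$ differs from the field of $\bh$ by $o(1)$ in $L^1_{\rm loc}(T_0)$.

Now form the sets $E^t$ of \eqref{Et}. By Lemma \ref{cut}, the integral in $t$ of the flux through the $\partial E_j$ that occur is at most $C\sum_jA(B_j)M(B_j)=o(a_n^2)$. The total volume of the $E_j$ tends to $0$. Hence the normalized flux through $\partial E^t$ converges, in $L^1_{\rm loc}(dt)$, to the flux of $\bh$ through $\partial B_t$. The former equals $a\sum|\lambda_i^n|\int_{E^t}(u_i^n/a_n)^2$. By Fatou's lemma, the spheres in $T_0$ are regular.
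\end{proof}

\begin{prop}\label{struct}
Let $\bh$ be a limit in $D$.
\begin{enumerate}
\item[(i)] If $\bar\tau>0$, then $\bh$ is a classical solution of $-\Delta h_i=f_i(h_i)$.
\item[(ii)] If $\bar\tau=0$ and all $\ell_i=0$, then $\bh$ is harmonic outside a locally finite set of poles $y_k$. Near $y_k$ we have $\bh=\bmm_k|y-y_k|^{2-N}+\mathbf g_k$, where $\bmm_k\ne0$ has nonnegative entries, $\mathbf g_k$ is harmonic, and
\begin{equation}\label{DT}
\bmm_k\cdot\mathbf g_k(y_k)\le0,\qquad\nabla(\bmm_k\cdot\mathbf g_k)(y_k)=0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By the last part of Lemma \ref{model} and by Proposition \ref{spheres}, each point $x$ is the center of arbitrarily small regular spheres. Also $M(B_r(x))\to c_N\sum_i\nu_i(\{x\})$ as $r\to0$. Each $h_i$ is either zero or locally bounded below by a positive constant.

Apply Lemma \ref{refl} with $R$ fixed and $B'=\emptyset$. If $\sum_i\nu_i(\{x\})$ is below a locally uniform positive threshold, then all $n_i$ vanish on small regular spheres. In that case $\bh$ is a classical solution near $x$. The remaining points form a locally finite set of atoms.

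If $\bar\tau>0$ there are no atoms, because $\bh\in L^q_{\rm loc}$. In case (ii), the flux through a small sphere around $y_k$ is a negative multiple of $(X\cdot\nabla+\alpha a)(\bmm_k\cdot\mathbf g_k)(y_k)$. This gives \eqref{DT}.
\end{proof}

\subsection{The interior estimate}

We now fix $\eta_0$ such that Proposition \ref{struct} holds for $\eta_0$-standard solutions.

\begin{thm}\label{interior}
For every $\eta\in(0,\eta_0]$ there is $\rho>0$ such that every local solution in $B_1$ with $\varepsilon\le\rho$ and $\Lambda\le1$ is $\eta$-standard in $B_\rho$. In particular, Proposition \ref{struct} holds for all limits of local solutions.
\end{thm}

\begin{proof}
After shrinking the ball, we may assume that the solutions are $C^2$, with $w>0$, up to $\partial B_1$. Constants are locally well approximated by bubbles, so
\[
\rho_*:=\inf\{r/(1-|x|):\ \exc(B_r(x))>\eta\}
\]
is positive for each solution. Suppose that $\rho_*\to0$ along a sequence with $\varepsilon_n\to0$. Rescale to $B_1(0)$ a ball with $\exc>\eta$ and $r/(1-|x|)\le2\rho_*$. The rescaled solutions are eventually $\eta$-standard in any given ball of radius $1/8$. So Proposition \ref{struct} applies to their limit $\bh$ on $\R^N$, and all $\ell_i=0$.

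If $\bar\tau>0$, the rescaled solutions converge in $L^1_{\rm loc}$ to an element of $\mathcal B$, by \cite{CGS}. If $\bar\tau=0$, then $h_i=c_i+\sum_km_{k,i}|y-y_k|^{2-N}$ with $c_i\ge0$. All entries of $\mathbf g_k$ are then nonnegative, and \eqref{DT} forces each $h_i$ to be a constant or a single pole. Such a vector is a limit of elements of $\mathcal B$ divided by $a_n$. In both cases $\exc(B_1(0))\to0$, a contradiction.
\end{proof}

\section{\bf Boundary estimates and proof of Theorem \ref{T2}}\label{s3}

Throughout this section, $\bu^n$ is a sequence of nonzero solutions of \eqref{S} with $\varepsilon_n\to0$ and $\lambda_i^n\le-\lambda_*$. By elliptic regularity, it is enough to show that $\bu^n$ is bounded in $L^\infty(\Omega)$. Constants may now depend on $\Omega$ and $\lambda_*$. Put
\[
\gamma=\tfrac34,\qquad\cA(x)=A(B_{\delta(x)/2}(x)).
\]

\subsection{Decay of the means at the boundary}

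\begin{lemma}\label{half}
Let $\bh$ be as in Proposition \ref{struct}(ii), with $D=\R^N_+$. Assume that $\cA(x)/x_N^\gamma$ is bounded on bounded sets. Then $\bh=x_N\mathbf c$ for a constant vector $\mathbf c$.
\end{lemma}

\begin{proof}
Let $y^*$ be the mirror image of $y$, and let $G(x,y)=|x-y|^{2-N}-|x-y^*|^{2-N}$. The greatest harmonic minorant of $h_i$ vanishes on $\partial\R^N_+$. Hence $\bh=x_N\mathbf c+\sum_k\bmm_kG(\cdot,y_k)$, where $\mathbf c$ has nonnegative entries.

Write $\delta_k=(y_k)_N$, $m_{kl}=\bmm_k\cdot\bmm_l\ge0$ and $\Theta_{kl}=|y_k-y_l|^{-N}-|y_k-y_l^*|^{-N}>0$. For $\xi\in\partial\R^N_+$ we have
\[
\big((x-\xi)\cdot\nabla_x+\alpha\big)|x-y|^{2-N}=\alpha\,\frac{|y-\xi|^2-|x-\xi|^2}{|x-y|^N},\qquad|y^*-\xi|=|y-\xi| .
\]
So \eqref{DT} gives, for every $k$ and $\xi$,
\begin{equation}\label{DK}
\sum_{l\ne k}m_{kl}G(y_k,y_l)\le|\bmm_k|^2(2\delta_k)^{2-N},\qquad
\sum_{l\ne k}m_{kl}\Theta_{kl}\big(|y_l-\xi|^2-|y_k-\xi|^2\big)\le0 .
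\end{equation}

Suppose that there is a pole $y_1$. Its image and the linear term contribute a positive amount to $\partial_N(\bmm_1\cdot\mathbf g_1)(y_1)$. By \eqref{DT}, there is then a second pole $y_2$ with $m_{12}>0$. After a horizontal translation, some hemisphere $\{|y|=R\}$ strictly separates $y_1$ from $y_2$.

Let $\rho_{kl}$ be the hyperbolic distance between $y_k$ and $y_l$, and let $t_k$ be the signed hyperbolic distance from $y_k$ to this hemisphere:
\[
\cosh\rho_{kl}=1+\frac{|y_k-y_l|^2}{2\delta_k\delta_l},\qquad\sinh t_k=\frac{R^2-|y_k|^2}{2R\delta_k},\qquad|t_k-t_l|\le\rho_{kl}.
\]
Let $t_k>0$. As a function of $y_l$, the expression $\delta_l(\sinh t_k\cosh\rho_{kl}-\sinh t_l)$ is a positive multiple of $|y_l-\xi|^2-|y_k-\xi|^2$, for some $\xi\in\partial\R^N_+$. Moreover,
\[
\sinh t_k\cosh\rho_{kl}-\sinh t_l\ge\sinh t_k\cosh(t_k-t_l)-\sinh t_l=\cosh t_k\sinh(t_k-t_l).
\]
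With the symmetric weights $c_{kl}=m_{kl}\Theta_{kl}\delta_k\delta_l$, it follows from \eqref{DK} that
\begin{equation}\label{vir}
\sum_{l\ne k}c_{kl}\sinh(t_k-t_l)\le0\qquad\text{whenever }t_k>0 .
\end{equation}

We want to sum \eqref{vir} over $k$. If $\bmm_k$ and $\bmm_l$ have their largest entry at the same index, then $m_{kl}\ge|\bmm_k||\bmm_l|/d$. The first inequality in \eqref{DK}, applied at the lighter pole, then gives $\rho_{kl}\ge c$. So the poles split into clusters of at most $d$ points, and $\rho_{kl}\ge c'$ for poles in different clusters. For such pairs, $c_{kl}\sinh\rho_{kl}\le Cm_{kl}G(y_k,y_l)$.

Sum \eqref{vir} over the set $\mathcal F$ of poles with $t_k>0$ that lie in a given finite union of clusters. The terms with $l\in\mathcal F$ cancel. Using \eqref{DK} again, we get
\[
\sum_{k\in\mathcal F}\ \sum_{t_l\le0}c_{kl}\sinh(t_k-t_l)\le C\sum_{l\notin\mathcal F,\ t_l>0}|\bmm_l|^2\delta_l^{2-N}.
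\]
A Whitney cube of side $2^{-j}$ in $B_R$ carries mass at most $C2^{-j(N-2+\gamma)}$, and there are at most $C2^{j(N-1)}$ such cubes. So the full series on the right is at most $C\sum_j2^{j(1-2\gamma)}<\infty$. As $\mathcal F$ increases, the right side tends to $0$. The terms on the left are nonnegative, and the pair $y_1,y_2$ gives a positive one. This is a contradiction.
\end{proof}

\begin{prop}\label{decay}
We have $\cA\le C\delta^\gamma$ in $\Omega$, uniformly in $n$.
\end{prop}

\begin{proof}
Otherwise, rescale at a maximum point $x_n$ of $\cA/\delta^\gamma$, with unit length $\delta(x_n)$. Since $\cA\le C\delta^{-\alpha}$, we have $\delta(x_n)\to0$. We obtain a limit on $\R^N_+$ with all $\ell_i=0$ and
\begin{equation}\label{glob}
\cA(e_N)=1,\qquad\cA(x)\le Cx_N^\gamma\quad\text{in all of }\R^N_+ .
\end{equation}
If $\bar\tau=0$, the limit is linear by Lemma \ref{half}, and this contradicts \eqref{glob}.

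So $\bar\tau>0$, and some component $h$ is a positive classical solution of $-\Delta h=\bar\tau\beta_{ii}h^q$ in $\R^N_+$. From now on $\cA$ refers to $h$, which is a local solution with $d=1$. We claim that $h/\cA$ is bounded on bounded sets. Then $h$ is continuous up to $\partial\R^N_+$ and vanishes there. By \cite{GS}, no positive solution of this kind exists for $1<q\le\frac{N+2}{N-2}$, so the claim ends the proof.

Suppose that $h(y_n)/\cA(y_n)\to\infty$ with $y_n$ bounded. Then $\delta_n:=(y_n)_N\to0$. The function $\phi=\cA/x_N^\gamma$ is bounded. We first show that
\begin{equation}\label{loc}
\phi\le C_R\,\phi(y_n)\quad\text{in }B_{R\delta_n}(y_n)\cap\R^N_+,\quad\text{for every }R.
\end{equation}
In $B_{2R\delta_n}(y_n)\cap\R^N_+$, let $\varrho(x)$ be the distance to $\partial B_{2R\delta_n}(y_n)$, and let $\Psi=\phi\,(\varrho/\delta_n)^{N-1+\gamma}$. Comparison with the Green function gives $\cA(x)\le C_R\cA(y_n)(\delta_n/x_N)^{N-1}$. Hence
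\[
\Psi\le C_R\phi(y_n)(\varrho/x_N)^{N-1+\gamma}.
\]
If \eqref{loc} fails, choose $z_n$ with $\Psi(z_n)\ge\frac12\sup\Psi$. Then $\varrho(z_n)/(z_n)_N\to\infty$, and $\phi\le C\phi(z_n)$ in $B_{\varrho(z_n)/2}(z_n)\cap\R^N_+$. Rescaling at $z_n$ gives \eqref{glob} with $\bar\tau=0$, which we have excluded. This proves \eqref{loc}.

By \eqref{loc} and Lemma \ref{half}, the limit obtained by rescaling at $y_n$ is linear. So, for a small fixed $\rho$, we have $\theta(B_t(y_n))\to0$ uniformly for $t\in[\rho\delta_n,2\rho\delta_n]$. Since $h(y_n)/\cA(y_n)\to\infty$, Lemma \ref{slow} gives a $\vartheta$-neck centered at $y_n$, for any small fixed $\vartheta$. For $d=1$ this contradicts \eqref{share}.
\end{proof}

\subsection{Islands}

We now use the assumption $\lambda_i\le-\lambda_*$. An \emph{island} is a ball $B=B_s(y)$ with
\[
s\le c_0\delta(y),\qquad\theta(B)\ge\vartheta_0,\qquad A(B)\le s^{-1/100}.
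\]
We fix a small $\omega$, then $\kappa_0$ and $\eta$, and choose $c_0$ last. For an island, $\tau\le s^{2-1/75}$, so $\tau$ is as small as we wish. By Theorem \ref{interior}, for large $n$ every island is flat inside a ball where $\bu^n$ is $\eta$-standard. The $\vartheta_0$-necks in the collar of an island are again islands.

\begin{lemma}\label{isl}
There is $c_1>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Every island $B=B_s(y)$ satisfies $M(B)\ge c_1\delta(y)^{N-2/5}$.
\item[(b)] If two islands $B_s(y)$ and $B_{s'}(y')$ have a common dominant index and $|y-y'|\ge20(s+s')$, then $|y-y'|\ge c_1\delta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A,M,\tau,\delta$ for the quantities attached to $B$ and $y$. Note that $M^{2/\alpha}=\tau s^2$. Call $B$ \emph{clean} if $w\le KA$ on a concentric annulus of width $\sigma s/(2d+2)$ inside its collar. We prove (a) and (b) for clean islands, with $c_1$ independent of $c_0$. We then show that all islands are clean.

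\emph{Step 1. A lower bound in $L^2$.} Starting from $B^0=B$, apply Lemma \ref{model}(c) repeatedly, as long as the current ball is flat. The resulting balls $B^k\subset(1+\sigma)B$ have radii $s_k\le\omega^ks$ and satisfy $M(B^k)\ge c(2d)^{-k}M$. Hence
\[
C\ge\tau(B^k)\ge c\big((2d)^{-2/\alpha}\omega^{-2}\big)^k\tau .
\]
For small $\omega$, the process therefore stops at some $k$ with $(2d)^{2k/\alpha}\le C\tau^{-1/100}$. At that step $\tau(B^k)\ge\kappa_0/2$. Allowing constants to depend on $\kappa_0$ from now on, we get
\begin{equation}\label{L2}
\int_{(1+\sigma)B}w^2\ge cs_k^2\ge cM(B^k)^{2/\alpha}\ge cM^{2/\alpha}\tau^{1/100}=cMAs^2\tau^{1-\alpha+1/100}.
\end{equation}

\emph{Step 2. A Pohozaev inequality.} Let $B$ be clean, and let $S=\partial B_t(y)$ be the middle sphere of the clean annulus. Take $L\ge2KA$, $100s\le R\le\delta/2$, and a set $B'\subset B_\varrho(y)\setminus8B$ with $\varrho\le R/2$. Put
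\[
\tilde u_i=\min\{u_i,L\},\qquad Q=L^{p-1}w^p,\qquad\mathcal E=L^{p-1}A^pR^2\tau^{-1/100}.
\]
By \eqref{eq} and Kato's inequality, $\zeta_i:=-\Delta\tilde u_i+Q\ge0$. Applying \eqref{Lp} on dyadic balls gives $\int_{B_R(y)}(s+|z-y|)^{2-N}Q\,dz\le C\mathcal E$. Also $s^2Q\le C\mathcal E$ near $S$.

Let $H_i$ be the harmonic extension of $u_i|_S$ to $B_t(y)$, and let $\widehat H_i$ be its Kelvin transform. By interior estimates, the derivatives below are $O(A/s)$ on $S$. Green's formula in $B_t(y)$ and in $B_R(y)\setminus B_t(y)$ gives
\[
t\,\partial_r(H_i-u_i)\ge-C\mathcal E,\qquad t\,\partial_r(u_i-\widehat H_i)\ge c\,\zeta_i(B')\varrho^{2-N}-CMR^{2-N}-C\mathcal E .
\]
Put $n_i=\int_S\partial_r(H_i-u_i)=\int_{B_t(y)}-\Delta u_i$. For a dominant index and large $n$ we have $n_i\ge cM$.

The part of the flux of \eqref{poh} that does not involve $F$ or $\lambda_i$ vanishes for harmonic functions. For $\bu$ it therefore factors as in \eqref{fact}. The remaining part is $O(M\mathcal E+MAs^2)$. Hence
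\begin{equation}\label{I}
\int_{B_t(y)}w^2+\sum_in_i^+\zeta_i(B')\varrho^{2-N}\le C\big(M^2R^{2-N}+M\mathcal E+MAs^2\big).
\end{equation}

\emph{Step 3. Proof of (a) for clean islands.} Take $L=2KA$ and $R=\min\{\delta/2,\,s\tau^{-1/N}\}$. Since $\alpha\ge3/2$ and $s^2\ge\tau^{1.01}$, the right side of \eqref{L2} is at least $cMAs^2\tau^{-0.49}\ge cMA\tau^{0.52}$. On the other hand,
\[
M\mathcal E\le CMA\tau^{1-2/N-1/100}\le CMA\tau^{0.59}.
\]
So the last two terms of \eqref{I} are absorbed. If $R=s\tau^{-1/N}$, then $M^2R^{2-N}\le MA\tau^{0.6}$ is absorbed too, which is impossible. Thus $R=\delta/2$, and $M^{2/\alpha}\tau^{1/100}\le CM^2\delta^{2-N}$.

As $\tau\ge M^{2/\alpha}$, we get $M^{2-2.02/\alpha}\ge c\delta^{N-2}$. This gives (a), because $(N-2)/(2-2.02/\alpha)\le N-2/5$ for all $N\ge5$. For $N=5$ the left side is $4.59\ldots$

\emph{Step 4. Proof of (b) for clean islands.} We may assume $|y-y'|\le\delta/20$ and $M\le M'$, where primes refer to the second island. By (a), $s,s'\ge c\delta^2$. Hence $A,A'\le C\delta^{-1/50}$, and also $\tau\ge c\delta^7$.

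Take $L=2K\max\{A,A'\}$, $R=\delta/2$, $B'=B_{2s'}(y')$ and $\varrho=2|y-y'|$. Then $\mathcal E+As^2\le C\delta^{1.8}\le CM\delta^{2-N}$, by (a). For the common dominant index, $\zeta_i(B')\ge n_i'\ge cM'$. So \eqref{I} gives $|y-y'|^{2-N}\le C\delta^{2-N}$.

\emph{Step 5. All islands are clean.} For fixed $n$, the radii of islands are bounded below, so we may use induction on the radius. The necks in the collar of $B$ are smaller islands, hence clean. Their centers are within $4s$ of each other, and $4s<c_1\delta/2$ for small $c_0$. By (b), there are no $d+1$ centers at mutual distances at least $40\omega s$. So the necks lie in $d$ balls of radius $41\omega s$. For small $\omega$, an annulus of width $\sigma s/(2d+2)$ in the collar avoids them.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Lemma \ref{slow} has the following consequence.
\begin{itemize}
\item[$(*)$] If $r\le c_0\delta(y)$ and $2dA(B_r(y))<\min\{w(y),r^{-1/100}\}$, then $y$ is the center of an island of radius at most $r$ on which $A\le2dA(B_r(y))$.
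\end{itemize}

\emph{Step 1. The interior.} Suppose that $w(y_n)\to\infty$ with $y_n\to y_0\in\Omega$. The $L^1_{\rm loc}$ limit of $\bu^n$ is either zero or, by Proposition \ref{struct}(i), continuous. So $\limsup_nA(B_r(y_n))\le C$ for all small $r$. By $(*)$, $y_n$ is the center of an island with $M\le Cr^{N-2}$. For small $r$ this contradicts Lemma \ref{isl}(a).

\emph{Step 2. The point closest to the boundary.} It remains to show that $Z_n=\{w\ge1\}$ stays away from $\partial\Omega$. Suppose that $\delta=\operatorname{dist}(Z_n,\partial\Omega)\to0$, and let $y_n\in Z_n$ attain this distance. Rescale the space variable only, by $1/\delta$, so that $y_n$ becomes $e_N$ and the domains $\Omega_n$ converge to $\R^N_+$. Call the rescaled solution $\mathbf U$.

By Proposition \ref{decay} and $(*)$, the points of $Z_n$ near $y_n$ are, for large $n$, centers of islands of arbitrarily small rescaled radius. By Lemma \ref{isl}(b), $e_N$ is then an isolated limit point of the rescaled sets $Z_n$. Fix a small ball $B=B_\rho(e_N)$ such that $\overline{2B}$ contains no other limit point. Near $\partial B$ we have $w<1$. So Proposition \ref{decay} and interior estimates give $|\mathbf U|+|\nabla\mathbf U|\le C\delta^\gamma$ there.

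Let $\widetilde U_i=\min\{U_i,1\}$. By Kato's inequality,
\[
-\Delta\widetilde U_i=\zeta_i+E_i,
\]
where $\zeta_i\ge0$ is supported in the rescaled set $Z_n$ and $|E_i|\le C\delta^2(w+w^p)$. Thus $|E_i|\le C\delta^{2+\gamma}$ near $\partial B$. By Proposition \ref{decay} and \eqref{Lp} on Whitney balls,
\[
\|E_i\|_{L^1(\Omega_n\cap B_L)}\le C_L\delta^{2+\gamma}\qquad\text{for every }L .
\]
Compute the flux of $\nabla\sum_iU_i$ through $\partial B$, and apply Lemma \ref{isl}(a) to an island centered at $y_n$. This gives
\begin{equation}\label{z}
c\delta^{8/5}\le z:=\sum_i\zeta_i(B)\le C\delta^\gamma .
\end{equation}

The function $g_i=\widetilde U_i-\Gamma*\big((\zeta_i+E_i)1_B\big)$ is harmonic in $B$, and $|\nabla g_i|\le C\delta^\gamma$ there. Take $X=e_N$ in \eqref{poh}. The total flux through $\partial B$ is zero, and its gradient part equals $-\sum_i\int_B\partial_Ng_i\,d(\zeta_i+E_i)$. Therefore
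\begin{equation}\label{trans}
\sum_i\int_B\partial_Ng_i\,d\zeta_i=O(\delta^{2+2\gamma})=O(\delta^{7/2}).
\end{equation}

\emph{Step 3. The sign of $\partial_Ng_i$.} We claim that
\begin{equation}\label{push}
\partial_Ng_i\ge c\,\zeta_i(B)-\delta^2\qquad\text{on }B\cap\operatorname{supp}\zeta_i .
\end{equation}
We may assume $\zeta_i(B)>0$. Let $D_n=\Omega_n\cap B_{L_n}$, where $L_n\to\infty$ so slowly that $\|E_i\|_{L^1(D_n)}=o(\delta^2)$. Let $\Phi_i$ be $\widetilde U_i$ minus the Green potential of $E_i$ in $D_n$. Then $\Phi_i$ is nonnegative and superharmonic, has Riesz measure $\zeta_i$, and vanishes on $\partial\Omega_n\cap B_{L_n}$. In $\frac12B$, the gradients of $g_i$ and of $\Phi_i-\Gamma*(\zeta_i1_B)$ differ by $o(\delta^2)$.

Divide $\Phi_i$ by its mean on $\partial B$, which is at least $c\,\zeta_i(B)$, and pass to the limit. The limit $\Phi$ is positive and superharmonic in $\R^N_+$. It is harmonic in $\{0<x_N<1\}$, by the choice of $y_n$. It vanishes on $\partial\R^N_+$, by the Carleson estimate. So
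\[
\Phi=c'x_N+\int G(\cdot,y)\,d\zeta(y),\qquad c'\ge0,\quad\operatorname{supp}\zeta\subset\{y_N\ge1\},\quad\operatorname{supp}\zeta\cap2B\subset\{e_N\}.
\]
We have $\partial_{x_N}G(e_N,y)>0$ for $y_N\ge1$, $y\ne e_N$. The regular part of $G(\cdot,e_N)$ also has positive $x_N$-derivative at $e_N$. Hence the regular part of $\Phi$ has positive $x_N$-derivative at $e_N$. The regular parts converge in $C^1_{\rm loc}(B)$, and $B\cap\operatorname{supp}\zeta_i$ shrinks to $e_N$. This proves \eqref{push}.

By \eqref{trans} and \eqref{push}, $cz^2-\delta^2z\le C\delta^{7/2}$. With \eqref{z} this gives $\delta^{16/5}\le C\delta^{7/2}$, which is false for small $\delta$. \qed

\section{\bf Nonexistence: proof of Theorem \ref{T1}}\label{s4}

The last step below is the obstruction familiar from concave--convex problems \cite{ABC}.

Suppose that there are fully nontrivial solutions $\bu^n$ for a sequence $\varepsilon=\varepsilon_n\to0$. By Theorem \ref{T2}, $u_i^n\le C\delta$ and $\bu^n\to\bu$ in $C^1(\overline\Omega)$. Each $u_i$ solves $-\Delta u_i=\beta_{ii}u_i^q+\ell_iu_i$. By Hopf's lemma, if $u_i\not\equiv0$ then $u_i^n\ge c\delta$ for large $n$.

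\emph{Step 1.} Test the equations of the group $I_2$ with $u_k^n$ and drop the competitive terms. This gives
\[
\sum_{k\in I_2}\|u_k^n\|_k^2\le C\sum_{k\in I_2}\int_\Omega(u_k^n)^{2p}.
\]
By the Sobolev inequality, $u_k\not\equiv0$ for some $k\in I_2$. Hence, for large $n$,
\[
\sum_{j\ne1}\beta_{1j}(u_j^n)^p\le(C\varepsilon^2-c\varepsilon)\delta^p\le0 .
\]

\emph{Step 2.} It follows that $\|u_1^n\|_1^2\le\beta_{11}\int_\Omega(u_1^n)^{2p}$. Since $u_1^n\not\equiv0$, we get $u_1\not\equiv0$, and so $u_1^n\ge c\delta$. Therefore, for large $n$,
\[
\sum_{j\ne2}\beta_{2j}(u_j^n)^p\ge(c\varepsilon^2-C\varepsilon^3)\delta^p\ge\tfrac c2\varepsilon^2\delta^p .
\]

\emph{Step 3.} Since $p<2$ and $u_2^n\le C\delta$, we obtain
\[
-\Delta u_2^n+\lambda_2u_2^n\ge c\varepsilon^2\delta^{2p-2}u_2^n .
\]
In particular $u_2^n>0$ in $\Omega$. Testing with $\varphi^2/u_2^n$ gives $\|\varphi\|_2^2\ge c\varepsilon^2\int_\Omega\delta^{2p-2}\varphi^2$ for $\varphi\in C_c^\infty(\Omega)$, and by density for $\varphi\in H^1_0(\Omega)$. Taking the first Dirichlet eigenfunction, we find
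\[
\varepsilon^3\ge\lambda_1(\Omega)+\lambda_2\ge c\varepsilon^2,
\]
a contradiction. \qed

\section{\bf Existence of least energy solutions: proof of Theorem \ref{T3}}\label{s5}

Write $\bu_h=(u_i)_{i\in I_h}$, and let
\[
\cN=\Big\{\bu:\ \bu_h\ne0\ \text{ and }\ \sum_{i\in I_h}\partial_iJ(\bu)u_i=0\ \text{ for }h=1,\dots,m\Big\}.
\]
We use \cite[Theorem 1.1]{TYZ}: under \eqref{H1}--\eqref{H3}, $\inf_\cN J$ is attained by a solution $\bu$ of \eqref{S}. Every fully nontrivial solution lies in $\cN$. So it is enough to show that this minimizer has no zero component.

The next lemma is the pointwise form of an expansion of Clapp and Pistoia \cite{CP}; see also \cite[Section 5]{TYZ}.

\begin{lemma}\label{crit}
If $u_i\equiv0$, then $\sum_k\beta_{ik}u_k^p\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega)$. Replace $u_i$ by $s^{1/p}\varphi$, multiply the $h$-th group by $t_h$, and call the resulting energy $\Psi(\mathbf t,s)$. Since $p<2$, both $\Psi$ and $\nabla_{\mathbf t}\Psi$ are $C^1$ up to $s=0$.

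At $(\mathbf 1,0)$ we have $\nabla_{\mathbf t}\Psi=0$. The Hessian in $\mathbf t$ has nonnegative off-diagonal entries, and its row sums are $-(2p-2)\sum_{j\in I_h}\|u_j\|_j^2<0$. So it is invertible. The implicit function theorem gives a curve in $\cN$ through $\bu$. Along it, the derivative of the energy at $s=0$ is
\[
\partial_s\Psi(\mathbf 1,0)=-\frac1p\int_\Omega\varphi^p\sum_k\beta_{ik}u_k^p .
\]
By minimality this is nonnegative, and $\varphi$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}-(2)]
Suppose that $u_i\equiv0$, and choose $j$ in the same group with $u_j\not\equiv0$. By Lemma \ref{crit},
\[
t\sum_k\beta_{jk}u_k^p\le\sum_k\beta_{ik}u_k^p\le0 .
\]
Testing the $j$-th equation with $u_j$ gives $\|u_j\|_j^2\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}-(1)]
Suppose that $b=b_n\to\infty$, and that the minimizers have $u_i^n\equiv0$ for some $i\in I_h$. We shall find a point where $\bu_h^n\ne0$ and all the other groups vanish. This contradicts Lemma \ref{crit}. Dead cores of this kind were obtained in \cite{TVY} from uniform $L^\infty$ and H\"older bounds. Here we use only an energy bound, so the coefficients may diverge at different rates.

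Test functions with disjoint supports, one in each group, bound $\inf_\cN J$ independently of the $\beta_{jk}$ with $j\ne k$. So $\bu^n$ is bounded in $H^1_0$. Let $Y_n=\sum_{j\in I_h}u_j^n$ and $Z_n=\sum_{k\notin I_h}u_k^n$, extended by zero. In $\R^N$ we have
\[
-\Delta Y_n\le C(Y_n+Y_n^q),\qquad-\Delta Z_n\le C(Z_n+Z_n^q)-cb_nY_n^pZ_n^{p-1}.
\]
Also $\max Y_n\ge c$, by the Sobolev inequality. If $d=3$ and $I_1=\{1,2\}$, these constants do not depend on $\beta_{12}$, because $u_1^nu_2^n\equiv0$.

Rescale so that $Y_n\le Y_n(0)=1$. The inequalities and the bounds in $\mathcal D^{1,2}(\R^N)$ are preserved. By the mean value inequality, $Y_n$ converges in $L^1_{\rm loc}$ to some $Y\not\equiv0$. By Moser iteration, $Z_n$ is locally bounded away from the finitely many concentration points of $Z_n^{2p}$. Choose a Lebesgue point $x_0$ of $Y$ that is not one of these points, with $Y(x_0)=2a>0$. Then $Z_n\le C_2$ near $x_0$.

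Let $\xi>0$. By the weak type estimate for the maximal function, for small $r_0$ and large $n$ there is $x_n\in B_{r_0}(x_0)$ with
\[
\fint_{B_r(x_n)}|Y_n-2a|\le\xi a\qquad\text{for all }r\le r_0 .
\]
So $Y_n(x_n)\ge a$, and $\{Y_n<a\}$ has density at most $\xi$ in each of these balls.

Put $S(r)=\sup_{B_r(x_n)}Z_n$. Testing the inequality for $Z_n$ with a cut-off function gives
\[
b_n\fint_{B_{r/2}(x_n)}Z_n^{p-1}1_{\{Y_n\ge a\}}\le C'r^{-2}S(r),
\]
where $C'$ does not depend on $n$, $\xi$ or $r_0$. The mean value inequality then yields
\[
S(r/4)\le2^N\fint_{B_{r/2}(x_n)}Z_n+C'r^2S(r)\le\Big(2^N\xi+C'r^2+\frac{C'S(r)^{2-p}}{b_nr^2}\Big)S(r).
\]
Choose $\xi$ small, then $r_0$ small, and then $n$ large. By induction, $S(4^{-k}r_0)\le C_24^{-2k/(2-p)}$ for all $k$. Hence $Z_n(x_n)=0<Y_n(x_n)$, as required.
\end{proof}

\end{document}
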